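\documentclass[aps,twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\title{Exact growth laws and re-entrant relaxation in the attractive East model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the coarsening dynamics of the attractive East model in the limit of small excitation concentration $c$ and strong attraction. In the first stage immobile domains grow as $\sqrt{\pi t}$, while the fraction of the system that they occupy falls as $2/\ln t$. After a ballistic crossover comes an activated second stage, whose growth law and domain-length distribution we obtain in closed form. This stage is not a pure power law, and its mean dynamic exponent at late times does not depend on the attraction. We also determine the equilibrium relaxation time, for every attraction strength, to within a fixed power of $c$. This proves that the model is re-entrant, with a speed-up exceeding every power of $1/c$. No uncontrolled approximation is made.
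\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the attractive East model, which Geissler and Reichman~\cite{GR} proposed as a caricature of an attractive colloid. It adds an Ising attraction to the East model~\cite{JE}, one of the simplest kinetically constrained models of a glass (see~\cite{reviews} for reviews). The ordinary East model is well understood. Its coarsening was solved by Sollich and Evans~\cite{SE}, and their solution was made rigorous in~\cite{FMRT}. Its relaxation time was bounded with increasing precision in~\cite{AD,CMRT,CFM}.

Much less is known in the presence of attraction. Reference~\cite{GR} found a non-monotonic (re-entrant) relaxation time from barrier estimates and simulations. Whitelam and Geissler~\cite{WG} used an approximate renormalization group (RG), supported by simulations, to argue that coarsening has a nearly diffusive stage followed by a sub-diffusive one, each with an attraction-dependent exponent. The only rigorous result for interacting East models of which we are aware is that the spectral gap is positive for weak interactions~\cite{CMRT2}. We have two aims: to replace the two approximate exponents by the exact growth law, and to prove re-entrance and find its size.

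Our main results are the following. Let $c$ be the equilibrium concentration of excitations, $\e$ the attraction and $h$ the field, and write
\beq
\beta=\ln(1/c),\qquad \delta=h-\e,\qquad \xi=1/\delta .
\eeq
We quench a semi-infinite chain from an uncorrelated state, and take the limit
\beq
\label{limit}
c\to0,\qquad \e/\beta\to\alpha\in(1,\infty),
\eeq
in which $\xi$ diverges. Let $L$ be the mean length of the unexcited (white) domains. For $1\ll t\le\xi^2\beta^{-20}$ we prove that
\beq
\label{res1}
L\simeq\sqrt{\pi t},\qquad \text{white fraction}\simeq\frac{2}{\ln t}.
\eeq
For $\xi^2\ll t\le\xi^2\beta^2$ the right ends of the domains form a Poisson process of mean spacing $L_0$, and
\beq
\label{res2}
L\simeq L_0\left(1-e^{-\delta t/L_0}\right),\qquad L_0=\xi\ln\xi .
\eeq
At times $t=\xi^2c^{-s}$, for every fixed $s>0$,
\beq
\label{res3}
L\simeq L_0\exp\int_0^{R}\frac{1-e^{-y/L_0}}{y}\,dy,\qquad R=\xi\beta\rho(s),
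\eeq
where $\rho$ is the continuous, piecewise linear function
\beq
\label{rho}
\rho(s)=s\ \ (s\le2),\qquad \rho(s)=2\rho(s-1)\ \ (s\ge2).
\eeq
In the last two regimes we find the whole limiting distribution of domain lengths, and $L$ denotes its mean. Finally, the equilibrium relaxation time satisfies
\beq
\label{res4}
\ln\tau=\frac{\beta^2}{2\ln2}+\beta\log_2(1+\delta)+2\ln(1+\xi)+O(\beta)
\eeq
as $c\to0$, \emph{uniformly in} $\e\ge0$. The second term falls with $\e$ and the third rises. At $\e=0$, Equation~(\ref{res4}) reduces to the result of Chleboun, Faggionato and Martinelli~\cite{CFM}.

Several of our tools are adapted from work on the ordinary East model: the path-reversal argument for energy barriers~\cite{SE,CDG}, the bisection method~\cite{CMRT,CFM}, and the erasure algorithm of~\cite{CFM}. The second stage turns out to be the `paste-all' process of Derrida, Godr\`eche and Yekutieli~\cite{DGY}, which we solve by the generating-function method of~\cite{DGY,SE}. An inverse logarithm like that in (\ref{res1}) was found, non-rigorously, by Majumdar, Dean and Grassberger~\cite{MDG} in a different constrained Ising chain, in which both ends of a domain move.

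Section~\ref{sec:model} defines the model, and Section~\ref{sec:walls} recasts it as a system of random walkers. We solve the unbiased version of this system in Section~\ref{sec:unbiased}, and treat activated motion in Section~\ref{sec:source}. Readers who want the physical picture first may turn to Sections~\ref{sec:first}, \ref{sec:second} and \ref{sec:eq}, where we obtain the results above. Section~\ref{sec:conc} contains our conclusions.

\section{The model}
\label{sec:model}

The occupancies $n_i=0,1$ live on the sites $i\ge1$, and the origin is clamped, $n_0=1$. We call a maximal run of 1s a \emph{cluster} and a maximal run of 0s a \emph{domain}. A \emph{wall} is an excited site whose left neighbour is white. With $|n|$ excitations and $k(n)$ walls, the reduced Hamiltonian is
\beq
\mathcal H=\sum_{i\ge1}(h-\e\, n_{i-1})n_i=\delta|n|+\e\,k(n).
\eeq
The field is tuned to keep the concentration equal to $c$~\cite{GR}:
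\beq
2\sinh\frac\delta2=\frac{1-2c}{\sqrt{c(1-c)}}\,e^{-\e/2}.
\eeq
In particular $0<\delta\le\beta$. The allowed flips and their rates are those of~\cite{WG}, with $\Gamma=e^{(\e-\delta)/2}$:
\begin{center}
\begin{tabular}{c|c|c}
\hline
Flip&Effect on a domain&Rate\\
\hline
$110\to100$&growth&$e^{\delta/2}$\\
$100\to110$&shrinkage&$e^{-\delta/2}$\\
$101\to111$&death&$\Gamma$\\
$111\to101$&birth&$1/\Gamma$\\
\hline
\end{tabular}
\end{center}
At $t=0$ the sites are excited independently with a fixed probability $m\in(0,1)$.

In equilibrium the sequence $n_i$ is a Markov chain, with transition probabilities $P(1,0)=p$ and $P(0,1)=q$ given by
\beq
\frac q{p+q}=c,\qquad \frac{1-p}{1-q}=e^{-\delta}.
\eeq
Writing $\lambda=1-p-q\ge0$, we have
\beq
\label{transfer}
P^d(1,1)=c+(1-c)\lambda^d,\quad p\asymp\frac{\delta}{1+\delta},\quad q\asymp cp .
\eeq
Here $\asymp$ means that the ratio is bounded above and below, and $\simeq$ means that it tends to one.

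We shall also use finite chains $[1,\ell]$, with $n_{\ell+1}$ clamped to 0 or 1. Let $\mu$ be the Gibbs measure of such a chain. Its Dirichlet form is
\beq
\D(f)=\sum\mu(n)\,w(n\to n')\,[f(n')-f(n)]^2,
\eeq
where $w$ is the flip rate and each pair $\{n,n'\}$ is counted once. Its relaxation time is $\sup_f\Var(f)/\D(f)$. We write $\tau(\ell)$ for the longest relaxation time among chains of at most $\ell$ sites, with either right boundary, and set $\tau=\sup_\ell\tau(\ell)$.

Unless stated otherwise we work in the limit (\ref{limit}), where
\beq
e^{-\e}\simeq c\delta^2,\quad \Gamma\simeq\xi/\sqrt c,\quad \ln\xi\simeq(\alpha-1)\beta/2,
\eeq
and $p\simeq\delta$, $q\simeq c\delta$. We abbreviate `with probability tending to one' as whp. The letter $C$ denotes constants independent of $c$ and $t$, and $K$ is an arbitrary fixed number. We put
\beq
t_1=\xi^2\beta^2,
\eeq
and call a cluster \emph{short} if its length is at most $2\xi\sqrt\beta$.

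\section{Domain-wall representation}
\label{sec:walls}

Domains can neither split nor merge. The right end of a domain is pinned by its wall, and only its left end, the \emph{front}, moves. Give each domain independent Poisson clocks for growth and shrinkage, and a third clock, of rate $\Gamma-e^{-\delta/2}$, which kills it if its length is one. A domain and its wall disappear together.

Existing domains interact in just one way: growth is \emph{blocked} when the front has reached the next wall to the left, or the origin. A domain is therefore never longer than its \emph{free copy}, which uses the same clocks and ignores blocking.

The \emph{driving walk} of a domain is its number of growth rings minus its number of shrinkage rings. We need three standard facts about this walk, all consequences of optional stopping. Started from $y\ge1$, it avoids zero until time $t$ with probability at most
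\beq
\label{surv}
Cy\,(t^{-1/2}+\delta).
\eeq
It avoids zero for ever with probability $1-e^{-\delta y}$. And
\beq
\label{drop}
\Prob(\text{it falls by }\xi\sqrt\beta\text{ within }[0,t_1])\le C\beta^2e^{-\sqrt\beta},
\eeq
where a fall is measured from the running maximum.

\subsection{Reduced dynamics}

In the \emph{reduced dynamics} there are no births, and a domain is deleted as soon as its length is one. Call a domain old if it is present at time zero, and young otherwise.

\emph{Statement A. Let $W\le\xi\beta^2$ and $1\le t\le t_1$. Whp, uniformly in the initial configuration, the old domains with walls in $[1,W]$ follow the reduced dynamics up to time $t$, and at time $t$ there is no other wall in $[1,W]$.}

There are three ways in which this could fail. First, an old domain that has reached length one might grow, block its right neighbour, or still be waiting to die at time $t$. Each of these has probability $O(1/\Gamma)$. There are at most $W$ old domains, so the total is $O(\sqrt c\,\beta^2)$.

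Second, a young wall might be present at time $t$. The free copy of a newborn domain spends an exponential time of rate $\Gamma$ at length one. It makes $j$ excursions from that length with probability at most $(C/\Gamma)^j$. By (\ref{surv}) it reaches age $r$ with probability at most
\beq
\label{young}
e^{-\Gamma r/2}+C\Gamma^{-1}(r^{-1/2}+\delta).
\eeq
Births occur at total rate at most $W/\Gamma$. Integrating (\ref{young}), the expected number of young walls is $O(c\beta^4)$.

Third, a young wall might block an old domain. If the wall is born at distance $d$ from the front, it must live until the time $\theta_d$ at which the driving walk of the old domain has risen by $d$. This time is independent of the clocks of the young domain. Doob's inequality gives $\Prob(\theta_d\le r)\le Cr/d^2$ for $r\le\xi^2$, whence $\E\,\theta_d^{-1/2}\le C(1/d+\delta)$. Also $\E\, e^{-\Gamma\theta_d/2}\le(C/\Gamma)^d$. By (\ref{young}), each old domain therefore acquires future blockers at rate at most
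\beq
C\Gamma^{-2}\sum_{d\le W}(1/d+\delta)\le C\Gamma^{-2}\beta^2 .
\eeq
By (\ref{surv}) the lifetimes of the old domains, cut off at $t_1$, have expected sum at most $CW\xi\beta^2$. The product of the two bounds is $O(c\beta^6)$. This proves Statement~A.

\subsection{Loss of memory}

To compare two trajectories we attach clocks to sites instead, one for each site and each of the four flips. This does not alter the probabilities just estimated.

\emph{Statement B. Suppose that two configurations are white beyond $K\xi\beta$, and have the same finite domains of length at least two. Drive them with the same site clocks. Whp they coincide at time $t_1$, and until then neither rightmost excitation advances by more than $\xi\sqrt\beta$.}

The last assertion follows from (\ref{drop}). We may therefore place a wall at $\xi\beta^2$ without affecting either trajectory, and apply Statement~A to both. In the reduced dynamics the common domains move identically. The two last fronts keep their order, and move together once they meet. The one on the right must be blocked before $t_1$, since otherwise it would drift a distance $\simeq\xi\beta^2$ to the left. When it is blocked, the other front lies between it and the blocking wall, so the two have met.

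\section{Domain walls without bias}
\label{sec:unbiased}

In this section we study the reduced dynamics with $\delta=0$, as $t\to\infty$. Let $X_x(t)+1$ be the length of the domain whose wall is at $x$, and set $X_x=0$ if there is no such wall. Apart from blocking, $X_x$ is a symmetric random walk absorbed at zero. We write $Y_x$ for its free copy.

It is convenient to consider the whole line alongside the half-line, which we mark by a superscript $+$. Define
\begin{align}
\phi(t)&=\E X_0, & \nu(t)&=\Prob(X_0>0),\nonumber\\
u_t(x)&=\Prob^+(X_x>0), & g_t(x)&=\Prob^+(X_x=x-2),
\end{align}
for $x\ge3$. Let $G(t)=\sum_xg_t(x)$, and let $\bar u(t)$ be the larger of $\nu(t)$ and $\sup_xu_t(x)$.

The survival of a wall depends only on what happens to its left. While it survives, the system to its right is an independent copy of the half-line. So the wall at $y$ blocks the domain at $x$ at rate $\nu(t)g_t(x-y)$ on the whole line, and at rate $u_t(y)g_t(x-y)$ on the half-line. Only blocking changes the mean of $X$, and so we have the exact equation
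\beq
\label{exact}
\frac{d\phi}{dt}=-\nu(t)\,G(t).
\eeq
We shall show that $\nu$ and $G$ are asymptotically proportional to $\phi/\sqrt t$. A term is called \emph{negligible} if it decays faster than every power of $t$. Set
\beq
t'=t/\ln^{12}t,\qquad M=\sqrt{t'}\ln^5t=\sqrt t/\ln t .
\eeq

\subsection{Range of correlations}

We claim that, outside an event of negligible probability, $X_x(t')$ is at most $\sqrt{t'}\ln t$ and equals a function of the initial occupancies and clocks in $(x-M,x]$. For $x\ge M$ this function is the same on the line and the half-line.

The bound holds for $\max_{r\le t'}Y_x(r)$, by the Gaussian tail of the walk. For the rest, cut $[0,t']$ into $O(\ln t)$ slices $[r,r']$ with $1+r'\le(1+\eta)(1+r)$. Call a site \emph{covered} in a slice if it lies in some free domain at some time in that slice. If $y$ is uncovered, then during the slice no wall at or to the left of $y$ blocks a domain whose wall is to its right.

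By translation invariance, a site is covered with probability at most the mean of the greatest length of the free domain at $0$ during the slice. The mean length at time $r$ is at most $1-m$, because $Y$ is a martingale. By (\ref{surv}), the slice adds at most $C\sqrt{(r'-r)/(1+r)}\le C\sqrt\eta$. For small $\eta$, each site is thus uncovered with probability at least $m/2$.

For sites $3\sqrt{t'}\ln t$ apart these events are independent, up to negligible errors. Hence a given stretch of $3\sqrt{t'}\ln^3t$ sites contains an uncovered site, except with negligible probability. We can therefore choose $x-M+1<y_1<y_2<\dots<x$ with $y_i$ uncovered in slice $i$. By induction on $i$, the domains to the right of $y_i$ at the end of slice $i$ do not depend on anything outside $(x-M,\infty)$. This proves the claim.

In particular $\E^+X_x(t')=\phi(t')$ for $x\ge M$, up to a negligible term.

\subsection{Evolution from $t'$ to $t$}

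Let $S_t(y)$ be the survival probability of the absorbed walk started at $y$. Let $Q^j_t(y)$ be the probability that this walk, when also forbidden to exceed $j$, is at $j$ at time $t$. Both increase with $y$. With $\nabla$ the forward difference in $y$,
\beq
\label{grad}
\nabla S_t(y)\le\frac C{\sqrt t},\qquad \sum_{j>y}\nabla Q^j_t(y)\le\frac C{\sqrt t}.
\eeq
For $1\le y\le y_0=o(\sqrt t)$ we have $S_t(y)\simeq y/\sqrt{\pi t}$ and
\beq
\label{kernel}
\sum_j\max_{y\le\min(j,y_0)}\left|\frac{Q^j_t(y)}y-\frac{\psi(j/\sqrt t)}t\right|=o(t^{-1/2}),
\eeq
where
\beq
\psi(v)=\frac1{\sqrt\pi}\sum_{i\ge0}(-1)^i(2i+1)v\,e^{-(2i+1)^2v^2/4}.
\eeq

These are the usual estimates from the method of images. If $p_t(y,j)$ is the kernel of the absorbed walk, then
\beq
Q^j_t(y)=\sum_{i\ge0}(-1)^i\,[p_t(y,j_i)+p_t(y,j_i+1)],
\eeq
with $j_i=j+i(2j+1)$. For $j\ge\eta\sqrt t$ one applies the local limit theorem, in which the gradient of the unrestricted kernel at distance $d$ is at most $Ct^{-1}e^{-|d|/\sqrt t}$ for $t\ge1$. For $j<\eta\sqrt t$ one expands in the eigenfunctions $\sin[(2i+1)\pi y/(2j+1)]$. This bounds $\nabla Q^j_t$ and $Q^j_t/y$ by $Cj^{-2}e^{-t/Cj^2}$. Note that
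\beq
\int_0^\infty\psi(v)\,dv=\frac2{\sqrt\pi}\sum_{i\ge0}\frac{(-1)^i}{2i+1}=\frac{\sqrt\pi}2 .
\eeq

Now apply Dynkin's formula on $t'\le r\le t$ to $S_{t-r}(X_0(r))$, and on the half-line to $Q^{x-2}_{t-r}(X_x(r))$. These would be martingales but for blocking by other walls, and each blocked ring subtracts a gradient. Walls at $x<M$ survive with probability at most $Ce^{-t/CM^2}$, which is negligible, and the sum of $g_t(x)$ over $x>t$ is negligible too. Up to negligible terms we obtain
\begin{align}
\label{duh1}
\nu(t)&=[1+o(1)]\,\frac{\phi(t')}{\sqrt{\pi t}}-\Delta_1,\\
\label{duh2}
G(t)&=[1+o(1)]\,\frac{\sqrt\pi\,\phi(t')}{2\sqrt t}-\Delta_2 .
\end{align}
The blocking rates found above, together with (\ref{grad}), give
\beq
\label{duh3}
0\le\Delta_{1,2}\le C\int_{t'}^t\frac{\bar u(r)G(r)}{\sqrt{t-r}}\,dr .
\eeq
Dropping the $\Delta$, and treating $u_t(x)$ like $\nu$, we also have
\beq
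\label{upper}
\bar u(t),\ G(t)\le C\phi(t')/\sqrt t+\text{negligible}.
\eeq

\subsection{Asymptotic solution}

To neglect the $\Delta$ we must show that $\phi$ is small and slowly varying.

Restart the free copies from $X(t')$, so that $\phi(t')-\phi(t)=\E[Y_0(t)-X_0(t)]$. Take an interval of $\lfloor\sqrt t\rfloor$ sites, and suppose that two of them, $x<x'$, have $Y(t)\ge2\sqrt t$. Either $X_x(t)=0$, or the wall at $x$ forces $X_{x'}(t)\le\sqrt t$. In both cases $Y-X$ sums to at least $\sqrt t$ over the interval. So $\phi(t')-\phi(t)$ is at least the probability that two such sites exist.

Let $\Sigma$ be the sum of $X_x(t')$ over one half of the interval. Correlations have range $M$ and domains are disjoint, so
\beq
\label{variance}
\Var\Sigma\le CM\,\E\Sigma+\text{negligible}.
\eeq
If $\phi(t')\ge C_1/\ln t$ with $C_1$ large, then with probability at least $1/2$ both halves have $\Sigma\ge\E\Sigma/2$. Given the state at $t'$, the events $Y_x(t)\ge2\sqrt t$ are independent and have probabilities at least $X_x(t')/C\sqrt t$. Hence $\phi(t')-\phi(t)\ge\phi(t')^2/C$.

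Thus $1/\phi$ increases by a constant whenever $\ln t$ increases by $12\ln\ln t$, unless $\phi$ is already below $C_1/\ln t$. Applying this between $\sqrt t$ and $t$, and using (\ref{upper}),
\beq
\label{apriori}
\phi(t),\ \sqrt t\,G(t)\le C\,\frac{\ln\ln t}{\ln t}.
\eeq

Next, (\ref{surv}) gives $\nu(t)\le C\phi(t/2)/\sqrt t$. So (\ref{exact}) implies
\beq
\label{delay}
\phi(t)-\phi(2t)\le C\,\frac{\ln\ln t}{\ln t}\,\phi(t/2).
\eeq
There are arbitrarily large $t$ with $\phi(t/2)\le4\phi(t)$. Otherwise $\phi=O(t^{-2})$, and $G$ would be integrable by (\ref{upper}). Since $\nu\le\phi$, Equation~(\ref{exact}) would then keep $\phi$ away from zero, a contradiction.

By (\ref{delay}) the inequality $\phi(t/2)\le4\phi(t)$ passes from a large $t$ to $2t$, and so to all $2^it$. It follows that $\phi(2t)/\phi(t)=1-O(\ln\ln t/\ln t)$. Consequently $\phi=t^{-o(1)}$, and $\phi(t/\ln^Kt)\simeq\phi(t)$ for every $K$.

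We can now discard the negligible terms. Equations (\ref{duh3}), (\ref{upper}) and (\ref{apriori}) give
\beq
\Delta_{1,2}\le C\phi^2\ln\ln t/\sqrt t=o(\phi/\sqrt t).
\eeq
Equation (\ref{exact}) becomes $d\phi/dt\simeq-\phi^2/2t$, and so
\beq
\label{ideal}
\phi\simeq\frac2{\ln t},\qquad \nu\simeq\frac{\phi}{\sqrt{\pi t}},\qquad \bar u,\,G\le C\nu .
\eeq

\section{Domain walls as sources}
\label{sec:source}

At later times a wall acts as a source of excitations, which must travel against the bias to reach the next wall. By a \emph{source} we mean the full dynamics on the half-line, started from a single short cluster attached to the origin.

\emph{Statement C. Fix $s>0$. (a) Whp the furthest site that a source has excited by time $\xi^2c^{-s}$ is $\xi\beta[\rho(s)+o(1)]$. (b) At any given time in $[t_1,\xi^2c^{-s}]$ the source is whp a single short cluster, uniformly in that time.}

\subsection{Energy barrier}

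Consider any sequence of flips that obeys the East constraint and starts from the empty chain. Give each configuration the energy $k+|n|/\beta$. Let $\mathcal R(E)$ be the furthest site that can be excited without the energy exceeding $E$. We claim that
\beq
\label{barrier}
\mathcal R(E)\le\beta\rho(E)+C_E .
\eeq

For $E<1$ there are no walls, and $\mathcal R\le\beta E$. For $E\ge1$, the leftmost wall $x$ of any reachable configuration satisfies
\beq
\label{leftmost}
x\le x^*\equiv\mathcal R(E-1)+2 .
\eeq
To see this, reverse the path. The wall cannot disappear until site $x-2$ has been excited. Until then it uses one unit of energy, and the sites to its left start from a single cluster, which can be grown from the empty chain. This gives (\ref{leftmost}).

For $1\le E<2$ there is at most one wall, so
\beq
\mathcal R\le\max\{\beta E,\,2\beta(E-1)+2\}\le\beta E+2 .
\eeq
For $E\ge2$ we have $x^*\ge\beta$. Regard $x^*$ as a new origin. The sites to its right always carry energy at most $E-1$. Indeed, if there is a wall then there is one at or before $x^*$. If there is none, those sites are white unless all of $[1,x^*]$ is excited. Hence $\mathcal R(E)\le2\mathcal R(E-1)+2$, which proves (\ref{barrier}).

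\subsection{Upper bound on the distance reached}

Take a chain of $\ell=K\xi\beta$ sites, with $K>\rho(s)$ and a white right boundary, in equilibrium. Summing over the positions of $k$ walls and the lengths of $k+1$ clusters gives, for $0<\eta\le1$,
\begin{multline}
\label{moment}
\mu\!\left(e^{(1-\eta)(\beta k+\delta|n|)}\right)\\
\le\frac C\xi\sum_{k\ge0}\frac{(C\ell\delta^2c^\eta)^k}{k!}\left(\frac{C\xi}\eta\right)^{k+1}\le C_\eta .
\end{multline}
The same sum with $\eta=1$ shows that $k=0$ with probability $1-O(c\beta)$. The only cluster then has a geometric length of mean $\simeq\xi$, so it is short whp.

Define the smoothed energy
\beq
F=\frac{\delta|n|}\beta+\sum_{\text{walls}}\min(1,\delta l)\le\frac{\delta|n|}\beta+k,
\eeq
where $l$ is the length of the domain of the wall. A flip changes $F$ by at most $2\delta$. The total rate of flips $1\to0$ is at most $C(k+1)$, because $\ell/\Gamma\to0$.

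Choose $s<E'<E$, and let $f$ rise linearly from 0 to 1 as $F$ goes from $E'$ to $E$. By (\ref{moment}),
\beq
\mu(f^2)+\xi^2\D(f)\le c^{E'-o(1)} .
\eeq
If $\sigma$ is the hitting time of $\{f=1\}$, then
\beq
\Prob(\sigma\le t)\le e\,[\mu(f^2)+t\D(f)].
\eeq
This is the Dirichlet principle: among functions equal to 1 on the target, the bracket is minimized by $\E_ne^{-\sigma/t}$, and its minimum is $\E_\mu e^{-\sigma/t}$. So whp $F<E$ until time $\xi^2c^{-s}$.

Now group the sites into blocks of $\lceil\xi\rceil$, and call a block excited if it contains an excitation. The blocks obey the East constraint. Each wall of the block configuration corresponds to a domain with $\delta l\ge1$. Each domain contributes at most $\min(l,2\lceil\xi\rceil)$ white sites to excited blocks. The block energy is therefore at most $F+(2F+1)/\beta$.

By (\ref{barrier}) no site beyond $\xi\beta[\rho(E)+o(1)]$ is excited. For $E$ close to $s$ the right boundary is never reached, and the chain evolves as on the half-line. By Statement~B a source coincides with this stationary trajectory from time $t_1$ onwards. This proves (b) and the upper bound in (a).

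\subsection{Bisection}

The two bounds of this subsection hold for all $\e\ge0$. The first is
\beq
\label{base}
\tau(\ell)\le e^{\delta/2}p^{-2}(1-p)^{-\ell}.
\eeq
Join each $n$ to the fully excited state $\mathbf 1$ by exciting its white sites from left to right. Each step has rate at least $e^{-\delta/2}$. Consider the step that excites site $y$ in a configuration $n'=1\cdots10\,n_{>y}$. By the Markov property, the configurations whose paths use this step have total weight at most $a_y\mu(n')$, where $a_y=p^{-1}(1-p)^{1-y}$. The Cauchy--Schwarz inequality with weights $a_y$ gives
\beq
\Var f\le\mu\big([f-f(\mathbf 1)]^2\big)\le e^{\delta/2}\,\D(f)\sum_{y\le\ell}a_y,
\eeq
which implies (\ref{base}).

The second bound adapts the bisection of~\cite{CMRT} to correlated occupancies. Take a chain of $\ell'>\ell$ sites, a cut $x\le\ell$, and positive integers $j,j'$ with $j+j'\le x$ and $\ell'\le\ell+x-j-j'$. Call $I=(x-j-j',x]$ the overlap. Let $Z$ be the leftmost excitation among the first $j$ sites of $I$.

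Let $\Pi_1$ resample $[1,x]$ from $\mu$, given the other sites. Let $\Pi_2$ resample the sites beyond $Z$, and do nothing if $Z$ does not exist. Both are orthogonal projections. After the first resampling, a string $n_1\cdots n_y$ with $Z=y$ has its unconditioned Markov-chain probability multiplied by
\beq
\frac{P^{x+1-y}(1,n_{x+1})}{P^{x+1}(1,n_{x+1})}\ge1-\lambda^{j'},
\eeq
by (\ref{transfer}). The second resampling then erases all memory of the starting state. Thus the two steps couple any two starting states with probability at least
\beq
\kappa=(1-\lambda^{j'})\,[1-(1-q)^j].
\eeq

On functions of mean zero it follows that $\|\Pi_1\Pi_2\|^2\le1-\kappa$, and hence that $\|\Pi_1+\Pi_2\|\le1+\sqrt{1-\kappa}$. Each resampled piece is a chain of at most $\ell$ sites with an excited left boundary. Therefore
\beq
\label{bisect}
\Var f\le\frac{\tau(\ell)}{1-\sqrt{1-\kappa}}\,[\D(f)+\D_I(f)],
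\eeq
where $\D_I$ counts only flips in the overlap. Taking $x=\ell$,
\beq
\label{double}
\tau(2\ell-j-j')\le4\tau(\ell)/\kappa .
\eeq

\subsection{Lower bound on the distance reached}

Choose $j=j'=\lceil\xi\rceil$, so that $\kappa\asymp c$. Starting from (\ref{base}) for $E\le2$, and using (\ref{double}) once for each further unit of $E$, we find
\beq
\tau\big(\xi\beta\rho(E)+2\lceil\xi\rceil\big)\le C_E\,\xi^2c^{-E}.
\eeq

Let $E<s$ and $\ell=\xi\beta\rho(E)$. Until it excites site $\ell-1$, a source evolves like the chain $[1,\ell]$ with an \emph{excited} right boundary. For that chain $\mu(n_{\ell-1}=1)\ge(1-p)^2\ge1/2$, by (\ref{transfer}). A function vanishing on this event has $\Var f\ge\mu(f^2)/2$. So from a state $n$ the event is avoided until time $t$ with probability at most $\mu(n)^{-1}e^{-t/2\tau(\ell)}$.

For a single short cluster $\mu(n)^{-1}=e^{O(\beta)}$, and the bound tends to zero at $t=\xi^2c^{-s}$. This completes the proof of Statement~C.

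\section{Results for the first stage}
\label{sec:first}

We observe the domains whose walls lie in the first $N=K\xi\beta$ sites. By Statement~A we may use the reduced dynamics up to time $t_1$.

It remains to restore the bias. The reduced dynamics is a function of the free copies. The relative entropy of a biased walk with respect to an unbiased one grows at rate $O(\delta^2)$ while the walk is alive. Up to $t_0=\xi^2\beta^{-20}$ the total is at most $C\delta^2N\sqrt{t_0}\to0$, by (\ref{surv}). By Pinsker's inequality the bias can be ignored until $t_0$.

At times $t\le t_0$ correlations have range $O(\sqrt t\ln^5t)$, which is $o(N\phi)$. By (\ref{variance}) the total white length is $\simeq N\phi$ whp. The number of walls has variance at most $CN\nu(1+\bar u\sqrt t\ln^5t)$, so it is $\simeq N\nu$ whp. With (\ref{ideal}) this proves (\ref{res1}), for every initial density $m$.

The system thus begins by moving \emph{away} from its equilibrium concentration. Blocking removes white length, and the bias is too weak to replace it, so almost every site becomes excited. Clusters have mean length $\simeq\frac12\sqrt{\pi t}\ln t$, and no single length characterizes this stage.

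We turn to the crossover. Restart the free copies at $t_0$. Whp every $X_x(t_0)$ is $o(\xi)$, and the sum of $X_x(t_0)$ over any fixed fraction of the window is $\simeq1/\ln\xi$ per site. Call a wall \emph{persistent} if its free copy is never absorbed. Walls are persistent independently, with probabilities $\simeq\delta X_x(t_0)$. So on the scale $\xi\beta$ they converge to a Poisson process of mean spacing $L_0=\xi\ln\xi$.

We must check that blocking does not kill them. Without bias, the mean of $\sum_{x\le N}(Y_x-X_x)$ at time $\xi^2$ is the mean number of blocked rings since $t_0$. By (\ref{ideal}) this is at most
\beq
\int_{t_0}^{\xi^2}(1+N\bar u)\,G\,dt\le C\xi\,\frac{\ln\beta}\beta=o(\xi).
\eeq
Over this interval the relative entropy $\mathcal S$ of the biased law is at most $C\delta^2\xi N\phi(t_0)=O(1)$. An event of unbiased probability $P_0$ has biased probability at most $(\ln2+\mathcal S)/\ln(1/P_0)$. So with bias, too, $\sum(Y_x-X_x)=o(\xi)$ whp at time $\xi^2$.

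By (\ref{surv}), the free copies alive at time $\xi^2$ occur independently with probabilities $O(\delta X_x(t_0))$. Their mean number is bounded. Whp their walls lie more than $\xi\beta^{2/3}$ from each other and from the origin. A walk conditioned on absorption has its bias reversed, so the mean number of non-persistent copies alive at a later time $t$ is $O(\xi/\sqrt t)$.

The mean number of persistent copies that are ever shorter than $\eta\xi$ from time $\xi^2$ onwards is $O(\eta)$, since each must then escape from that length. So whp every persistent domain follows its free copy to within $o(\xi)$ until it is next blocked. By then its length is of order $\xi\beta^{2/3}$ or more, and by (\ref{drop}) it survives until $t_1$.

For $\xi^2\ll t\le t_1$ the walls are therefore whp exactly the persistent ones. Each domain has length $\simeq\min(\delta t,\text{gap})$, where the gap to the previous wall is exponential with mean $L_0$. Averaging gives (\ref{res2}). Growth is ballistic at first, and it stops when the clusters have been consumed. At time $t_1$ the clusters between these walls are all short.

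\section{Results for the second stage}
\label{sec:second}

Fix $s>0$, and let $t=\xi^2c^{-s}$ and $R=\xi\beta\rho(s)$. Let $x_1<x_2<\cdots$ be the walls at time $t_1$, and put $x_0=0$. To follow the first few domains it suffices to keep the walls up to one, suitably far out, whose gap exceeds $R$. The number of these is bounded in probability. In the Poisson limit all their distances $x_j-x_i$ differ from each other, and from $R$, on the scale $\xi\beta$.

For each $i$ let $B_i$ be the source with origin $x_i$, started at $t_1$ from the cluster attached to $x_i$, and driven by the site clocks of the true system. Let $\sigma_{ij}$ be the first time at which $B_i$ excites $x_j-2$. By Statement~C(a),
\beq
\label{sigma}
\frac{\ln(\delta^2\sigma_{ij})}\beta=\rho^{-1}\!\left(\frac{x_j-x_i}{\xi\beta}\right)+o(1).
\eeq
Because $\rho$ is strictly increasing, the times $\sigma_{ij}$ occur in the order of the distances. They are separated from each other, and from $t$, by much more than $t_1$.

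We claim that the true system coincides with $B_i$ between each surviving $x_i$ and the next survivor, except for a period $t_1$ after certain of these times. Let $x_i<x_j<x_k$ be consecutive survivors. The shared clocks preserve the claim until $\sigma_{ij}$. This time depends only on clocks to the left of $x_j$, so it is independent of $B_j$. By Statement~C(b), $B_j$ is then a single short cluster.

At time $\sigma_{ij}$, therefore, the true system on $(x_i,x_k)$ differs from $B_i$ only by a domain of length one at $x_j-1$ and the short cluster after it. By Statement~B the two coincide a time $t_1$ later, and $x_k$ has not been approached. The wall $x_j$ has gone. No other $\sigma$ falls in this period, so the other walls are unaffected. The claim follows by induction.

At time $t$ each surviving source is a short cluster, again by Statement~C(b). Hence whp the walls at time $t$ are found from those at $t_1$ by a deterministic rule:
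\begin{quote}
\emph{Join the shortest gap to its right neighbour, and repeat until no gap is shorter than $R$.}
\end{quote}
This is the paste-all process~\cite{DGY}, here started from Poisson gaps.

The survival of a wall depends only on the gaps to its left, and a survivor shields those to its right. So the gaps remain independent and identically distributed as the threshold $r$ rises from $0$ to $R$. Let $\Phi_r(\omega)$ be their Laplace transform. Let $v(r)\,dr$ be the fraction of gaps pasted as the threshold rises by $dr$. These gaps are removed and added to independent neighbours, so
\beq
\partial_r(1-\Phi_r)=v(r)\,e^{-\omega r}\,(1-\Phi_r).
\eeq
For Poisson gaps
\beq
\label{frullani}
-\ln(1-\Phi_0)=\ln\Big(1+\frac1{\omega L_0}\Big)=\int_0^\infty\! e^{-\omega y}\,\frac{1-e^{-y/L_0}}y\,dy .
\eeq
On the other hand, $-\ln(1-\Phi_r)=\sum_{j\ge1}\Phi_r^j/j$ is the transform of a measure supported on $[r,\infty)$. This forces $v(y)=(1-e^{-y/L_0})/y$.

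We conclude that, on the scale $\xi\beta$, the lengths of successive domains at time $t$ become independent, with Laplace transform
\beq
\label{laplace}
\Phi_R(\omega)=1-\exp\left(-\int_R^\infty e^{-\omega y}\,\frac{1-e^{-y/L_0}}y\,dy\right).
\eeq
Using (\ref{frullani}) and letting $\omega\to0$ gives the mean (\ref{res3}).

The solution has three features that a pair of exponents cannot convey. First, for $s\le2$ the shortest surviving length is $R=\xi\ln(\delta^2t)$. The second stage therefore opens with \emph{logarithmic} growth, and hierarchical relaxation takes over only at $R=2\xi\beta$. Second, growth is continuous in $s$, with none of the plateaux of the ordinary East model~\cite{SE,FMRT}.

Third, for $R\gg L_0$ we have $L\simeq e^\gamma R$, where $\gamma$ is Euler's constant. Then $L$ doubles each time $t$ is multiplied by $1/c$, and the mean dynamic exponent is
\beq
z=\frac{\ln(1/c)}{\ln2}.
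\eeq
In this limit it is independent of the attraction, unlike the RG exponent of~\cite{WG}. A new cluster costs an energy of about $\e$, but its position and its length each range over about $\xi$ sites. Its free energy is thus only $\e-2\ln\xi\simeq\beta$.

The crossover was placed in~\cite{WG} at the length $a=h/\delta$. We find that activated growth begins at $L_0\simeq a(\alpha-1)/2\alpha$. This is qualitatively consistent with the observation made there that the crossover starts well before $L$ reaches $a$.

\section{Results in equilibrium}
\label{sec:eq}

We now let $\e\ge0$ be arbitrary, and all constants are independent of it. Define a block length and a number of levels,
\beq
b=\lceil\beta/\delta\rceil+1,\qquad J=\lceil\log_2(1/qb)\rceil .
\eeq
By (\ref{transfer}), $qb\asymp c\beta/(1+\delta)$, so that $J\asymp\beta$. Stirling's formula shows that (\ref{res4}) is equivalent to
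\beq
\label{target}
\tau=b^2\,J!\,2^{J^2/2}\,e^{O(\beta)} .
\eeq

\subsection{Upper bound}

Start from $\ell_0=C_0b$, with $C_0$ a large integer. Equation (\ref{base}) gives $\tau(\ell_0)\le b^2e^{O(\beta)}$. Apply (\ref{double}) $J$ times, with $j=\lceil\ell_i/J\rceil$, $j'=\lceil1/p\rceil\le Cb$ and $\ell_{i+1}=2\ell_i-j-j'$. Then $\ell_i\asymp2^i\ell_0$, and $\kappa\ge2^{i-J}/CJ$ at step $i$. So
\beq
\tau(\ell_J)\le\tau(\ell_0)\prod_{i<J}CJ\,2^{J-i},
\eeq
which is of the form (\ref{target}).

For $\ell\ge\ell_J$ the number $q\ell$ is large, by the choice of $C_0$. Take $M=\lfloor\sqrt{q\ell}\rfloor$ and $j=j'=\lfloor\ell/5M\rfloor$, so that $1-\kappa\le2e^{-M/C}$. As in~\cite{CMRT}, average (\ref{bisect}) over $M$ cuts whose overlaps are disjoint and lie in $(\ell/2,\ell]$. This gives $\tau(3\ell/2)\le(1+C/M)\,\tau(\ell)$. The product of these factors over successive scales is bounded, which proves the upper bound.

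\subsection{Lower bound}

Take $\ell=2^{J+4}b\asymp1/q$ sites and a white right boundary. There are $b$ ways to divide the chain into blocks of length $b$, block 0 being the one that contains the origin.

For each division apply the erasure algorithm of~\cite{CFM} to the excited blocks. That is, for $d=1,2,\dots,2^{J+2}$ in turn, erase every excited block whose nearest excited block to the left is at distance $d$. Let $f$ be the fraction of the $b$ divisions in which some block other than 0 survives.

We have $f=0$ if no site beyond $b$ is excited, and $f=1$ if the first such site lies beyond $\ell/2$. Since $\lambda^b\le c$ and $q\ell\asymp1$, both events have probability bounded below. Hence $\Var f\ge1/C$.

A flip changes a block only if it occurs at the first site of that block, and only if it is of the type $100\leftrightarrow110$. So a flip affects at most one division, and changes $f$ by at most $1/b$. This is the origin of the factor $b^2$ in (\ref{target}).

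Suppose that a flip in block $x$ changes the outcome. Then every interval of blocks $[y,y']$ that contains $x-1$ and $x$, with $y'-y\le2^{J+2}$, has an excited block outside it within distance $y'-y$. For otherwise the first $y'-y$ rounds would erase all but the leftmost excited block of the interval, and would act outside it in the same way, whatever the state of $x$.

Start from the interval $[x-2,x+1]$. Enlarge it $J$ times, each time taking in such an excited block and one block beyond. The numbers of blocks in the successive intervals obey $a_0=4$ and $a_i\le2a_{i-1}$. The cubes $\prod_i[a_i+1,a_i+2)$ are disjoint, and lie in the region $0\le y_i\le2y_{i-1}$, $y_0=5$. This region has volume $5^J2^{J(J+1)/2}/J!$. Allowing two directions at each step, there are at most $C^J2^{J^2/2}/J!$ possible sequences of blocks.

The $J$ blocks found are adjacent neither to each other nor to $x-1$ or $x$. At most one of them is block 0 or 1. Each of the others is excited with probability at most $c+\lambda^b+qb\le C2^{-J}$, conditionally on all sites more than $b$ to its left. The pattern $10$ at the flipping site costs a further factor $p$, and the clamped right boundary costs a bounded factor. The flip $100\to110$ has rate at most one. Thus
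\beq
\D(f)\le\frac{\ell p}{b^2}\,\frac{C^J2^{J^2/2}}{J!}\,2^{-J(J-1)} .
\eeq
Since $\ell p\asymp1/c$, this proves the lower bound in (\ref{target}).

\subsection{Re-entrance}

At $\e=0$ we have $\delta\simeq\beta$, whereas at $\e=\beta$ we have $\delta\asymp1$. Equation (\ref{res4}) then gives
\beq
\frac{\tau|_{\e=0}}{\tau|_{\e=\beta}}=\exp\left[\beta\log_2\beta+O(\beta)\right],
\eeq
which grows faster than every power of $1/c$. For $\e\ge\beta$ we have instead
\beq
\ln\tau=\frac{\beta^2}{2\ln2}+\e+O(\beta).
\eeq
The relaxation time thus regains its $\e=0$ value at $\e=\beta\log_2\beta+O(\beta)$, and diverges as $\e\to\infty$.

The speed-up has a simple interpretation. When $\delta\lesssim1$, a cluster can stretch to $\beta$ times its usual length for the price of one level of the hierarchy. This eliminates $\log_2\beta$ levels, each of which would have cost a factor $1/c$. The leading term $\beta^2/2\ln2$ is unaffected by the attraction. The purely energetic estimate of~\cite{GR} would give $\alpha\beta^2/\ln2$ in the limit (\ref{limit}).

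\section{Conclusions}
\label{sec:conc}

We have proved that the attractive East model coarsens in two stages, as proposed in~\cite{WG}, and have solved both. The first is diffusive, with a logarithmic overshoot of the excitation density. It leaves behind a Poisson array of walls, which is the initial condition for the second stage, a paste-all process with an explicit clock. We have also proved that relaxation in equilibrium is re-entrant, and found the size of the effect.

These results are asymptotic, and some of the corrections that we have bounded vanish only logarithmically in $c$. They need not be numerically accurate at the concentrations that have been simulated. The coarsening results concern a half-line with a clamped origin, as in~\cite{FMRT}. They hold for fixed $s$, and so do not describe the final approach to equilibrium, where $s$ is of order $\beta$. The error in (\ref{res4}) is also too large to locate the fastest attraction strength precisely.

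For real attractive colloids the overshoot suggests a test of the model. After a sudden compression, the mobile fraction of a strongly attractive suspension should first rise, and only later fall towards its new equilibrium value.

\end{document}
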